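\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\AGL}{\operatorname{AGL}}

\begin{document}

\title[Extensions of sporadic groups as regular Galois groups]{Extensions of $M_{22}$ and of other sporadic groups as regular Galois groups over $\mathbb{Q}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every extension of $M_{22}$ or $\Aut(M_{22})$ by a central or cyclic kernel, in particular $12.M_{22}.2$, is a regular Galois group over $\qq$. The same holds for all other sporadic groups, except possibly for extensions involving $2.J_2$, $2.Suz$, $2.Ru$ or $2.B$. These are realized over imaginary quadratic fields.
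\end{abstract}
\maketitle

\section{Introduction and main result}

Call a finite group \emph{regular over} a number field $k$ if it is the Galois group of a $k$-regular extension of $k(t)$. Since the recent realization of $M_{23}$ in \cite{M23}, all $26$ sporadic simple groups are known to be regular over $\qq$. Much less is known about their covering groups. Malle and Sonn \cite{MS} realized these over $\qq^{\mathrm{ab}}$, apart from the covers of even degree of $M_{22}$. Over $\qq$, Feit \cite{Feit} obtained several triple covers, Mestre \cite{Mestre2} obtained $2.M_{12}$, and K\"onig \cite{Koenig} obtained $12.M_{22}$ and both stem extensions $2.\Aut(M_{22})$. K\"onig's theorem does not reach $4.M_{22}.2$ or $12.M_{22}.2$, in which the kernel is not central.

Let $S$ be a sporadic simple group. Let $\Gamma$ be a finite group with an abelian normal subgroup $A$ such that
\[
S\le \Gamma/A\le \Aut(S),\qquad\text{and $S$ acts trivially on $A$.}
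\]
The last condition is automatic if $A$ is central or cyclic. The second derived subgroup of $\Gamma$ is then a perfect central extension $m.S$ of $S$, and we say that $\Gamma$ is \emph{of type $m.S$}.

\begin{thm}\label{thm:main}
Every group of type $m.S$ is regular over $\qq$, except possibly if $m$ is even and $S\in\{J_2,Suz,Ru,B\}$.
\end{thm}

There is no exception for $M_{22}$. So the theorem contains K\"onig's, and adds both isoclinic variants of $4.M_{22}.2$ and $12.M_{22}.2$, as well as all central extensions of $M_{22}$ and $\Aut(M_{22})$. It also gives the full covering groups of $22$ of the $26$ sporadic groups. These include $2.HS$, $6.Fi_{22}$, $2.Co_1$ and $3.J_3$, for which I know of no earlier realization over $\qq$. Corollary \ref{cor:three} shows in addition that three branch points suffice for $12.M_{22}$.

One would like to have Theorem \ref{thm:main} without exceptions. I cannot prove this (see Remark \ref{rem:open}), but it becomes true after a quadratic extension of the base field.

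\begin{thm}\label{thm:quad}
There are infinitely many imaginary quadratic fields over which all groups of type $m.S$ are regular, for all $S$ and $m$. All groups of type other than $2.B$ are regular over $\qq(i)$.
\end{thm}

The proofs begin with a realization with three branch points. We show that all embedding obstructions can be removed by a single rational base change, once one fibre of the cover lifts. Such a fibre is then found, in most cases above a branch point.

Killing obstructions by base change is an idea of Mestre \cite{Mestre1}. The use of one liftable fibre is the basis of V\"olklein's criterion \cite{Voe}, of which the case $2.Co_1$ is an application. Fibres above branch points are Deligne's tangential base points \cite{Del}. Our treatment of kernels of order $3$ extends Feit's, dropping his condition on class lengths. For $M_{22}$ we use a specialization found by K\"onig, and for $HS$ a polynomial of Barth and Wenz \cite{BW}. Number fields with group $2.M_{12}.2$ were constructed by Roberts \cite{Rob}. No new machine computation is needed.

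\section{Prerequisites}

\subsection{The sporadic groups and their covering groups}

Class names, centralizers, normalizers, maximal subgroups, characters and lifting orders are taken from the ATLAS \cite{Atlas}. The Schur multiplier of $S$ is cyclic. Its order is
\begin{itemize}
\item $12$ for $M_{22}$, and $6$ for $Suz$ and $Fi_{22}$;
\item $3$ for $McL$, $J_3$, $O'N$ and $Fi_{24}'$;
\item $2$ for $M_{12}$, $J_2$, $HS$, $Ru$, $Co_1$ and $B$;
\end{itemize}
and $1$ otherwise. We have $|\Out(S)|\le 2$. Among the groups just listed, $\Out(S)$ is trivial exactly for $Ru$, $Co_1$ and $B$.

If $|\Out(S)|=2$, then $\Aut(S)=S\rtimes\langle x\rangle$ for an involution $x$, which we fix. For $M_{22}$ we take $x\in 2B$. The automorphism $x$ lifts uniquely to an involutory automorphism of $m.S$, which inverts the centre. For $n\ge1$ we let $m.S\rtimes C_{2^n}$ be the semidirect product in which a generator of $C_{2^n}$ acts as $x$.

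No proper subgroup $H$ of $m.S\rtimes C_{2^n}$ maps onto $\Aut(S)$. Indeed, such an $H$ maps onto $C_{2^n}$, and $H'\le m.S$ maps onto $S$, which forces $H'=m.S$.

\begin{lemma}\label{lem:red}
Assume that $m.S$ is regular over $k$ and, if $|\Out(S)|=2$, that $m.S\rtimes C_{2^n}$ is regular over $k$ for all $n$. Then every group of type $m.S$ is regular over $k$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be of type $m.S$. If $\Gamma/A=S$, put $E=m.S$. Otherwise choose $y\in\Gamma$ mapping to $x$, of order $2^n$ for some $n$, and put $E=m.S\rtimes C_{2^n}$. Conjugation by $y$ on $m.S$ is the lift of $x$. So in both cases there is a homomorphism $E\to\Gamma$ whose image generates $\Gamma$ together with $A$. Hence $\Gamma$ is a quotient of $A\rtimes E$. Regularity passes to split extensions with abelian kernel \cite[Chapter IV, \S2]{MM}, and to quotients.
\end{proof}

A subgroup of $S$ \emph{splits} in a double cover if its preimage is a direct product with the kernel. It suffices that a Sylow $2$-subgroup splits.

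\begin{prop}\label{prop:split}
\begin{itemize}
\item[a)] The centralizer in $M_{22}$ of an involution of class $2C$ of $\Aut(M_{22})$ splits in every double cover of $M_{22}$.
\item[b)] The normalizer in $Fi_{22}$ of a cyclic subgroup of order $21$ splits in $2.Fi_{22}$.
\item[c)] The normalizer in $Co_1$ of $\langle\sigma\rangle$, where $\sigma\in 5C$, splits in $2.Co_1$.
\item[d)] The factor $Sz(8)$ of the centralizer $2^2\times Sz(8)$ of a $2B$-element of $Ru$ splits in $2.Ru$.
\end{itemize}
\end{prop}

\begin{proof}
a) The centralizer is $H=V{:}F$, where $V\cong 2^4$ and $F\cong 5{:}4$, and the elements of order $5$ act on $V$ without nontrivial fixed points. Involutions of $M_{22}$ lift to involutions. So $F$ lifts isomorphically to a subgroup $\tilde F$, and the preimage $\tilde V$ of $V$ is elementary abelian. Let $W$ be the commutator subgroup of the preimage of $V{:}5$. It is normal in the preimage of $H$. By coprime action, $\tilde V$ is the direct product of $W$ and the kernel. Thus $W\tilde F$ is a complement to the kernel.

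b) Elements of order $21$ are self-centralizing. So a Sylow $2$-subgroup of the normalizer embeds in $(\zz/21)^\times$, and is elementary abelian. All involutions of $Fi_{22}$ lift to involutions, so its preimage is elementary abelian too.

c) The group $2.Co_1$ is the automorphism group of the Leech lattice $\Lambda$. The lift $g$ of $\sigma$ of order $5$ has trace $-1$. Hence its fixed lattice $\Lambda_0$ has rank $4$, and its characteristic polynomial on $\Lambda_1=\Lambda_0^\perp$ is $\Phi_5^5$. The form $\langle u,(g-g^{-1})v\rangle$ on $\Lambda_1$ is alternating, so its determinant is a square. Since $g-g^{-1}$ has determinant $5^5$ on $\Lambda_1$, it follows that $\det\Lambda_0=\det\Lambda_1$ is $5$ times a square.

As $\Lambda$ is unimodular, $\Lambda_0^*$ is the orthogonal projection of $\Lambda$, which is given by $\frac15(1+g+\dots+g^4)$. So $D=\Lambda_0^*/\Lambda_0$ is an $\mathbb{F}_5$-space, and its dimension is odd. The preimage of the normalizer acts on $D$ and preserves its nondegenerate discriminant form. The determinant on $D$ is therefore a character with values $\pm1$ that is nontrivial on $-1$. Its kernel is a complement.

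d) The subgroup $(2^2\times Sz(8)){:}3$ of $Ru$ induces the field automorphism on $Sz(8)$. This automorphism permutes the three nonzero elements of $H^2(Sz(8),C_2)$ cyclically, and it must fix the class of the preimage.
\end{proof}

\subsection{Realizations and their specializations}

Write $G_K$ for the absolute Galois group of a field $K$, and let $k$ be a number field. A \emph{realization} of $G$ over $k$ is a continuous homomorphism $\varphi\colon G_{k(t)}\to G$ with $\varphi(G_{\bar k(t)})=G$. A \emph{three point realization} is one with three branch points, all $k$-rational. Every rationally rigid generating triple of a centreless group yields a three point realization over $\qq$ with the given inertia classes \cite[Chapter I, \S4]{MM}. We use the following known realizations.

\begin{prop}\label{prop:known}
\begin{itemize}
\item[a)] Every sporadic group is regular over $\qq$ \textup{(\cite[Chapter II, \S9]{MM}, \cite{M23})}.
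\item[b)] The group $B$, and $\Aut(S)$ whenever $|\Out(S)|=2$, have three point realizations over $\qq$ \textup{(\cite[Chapter II, \S9]{MM})}.
\item[c)] There are three point realizations over $\qq$ with the following inertia classes.
\[
\begin{array}{ll@{\qquad}ll}
\Aut(Fi_{22}) & (2D,5A,42A) & \Aut(Suz) & (2C,3B,28A)\\
Co_1 & (3A,5C,13A) & Ru & (2B,4A,13A)\\
\Aut(J_2) & (3A,8C,14A) &&
\end{array}
\]
\item[d)] $\Aut(M_{22})$ has a three point realization over $\qq$ with classes $(2B,5A,12A)$. Over its quadratic subfield $\qq(s)$, the resulting $M_{22}$-extension has a specialization at a rational point which embeds into a $4.M_{22}$-extension of $\qq$ \textup{(\cite[Theorems 3.1 and 3.5]{Koenig})}.
\item[e)] There is a rational function $f\in\qq(X)$ of degree $100$ whose Galois closure is a three point realization of $\Aut(HS)$. The cycle types over $0,1,\infty$ are $5^{19}1^5$, $2^{47}1^6$, $6^{10}3^{10}2^5$, and $X=1$ is a simple zero of $f-1$ \textup{(\cite[\S\S2--3]{BW})}.
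\end{itemize}
\end{prop}

For the triples in the left column of c), see \cite{Hunt}, \cite{Pahl} and \cite[Chapter II, \S9]{MM}. Those in the right column define the standard generators of \cite{Wilson}, which are unique up to automorphisms.

Let $P$ be a $k$-rational point, possibly a branch point, and let $\pi$ be a uniformizer at $P$. Then $G_{k((\pi))}=\hat\zz(1)\rtimes G_k$, where the complement $G_k$ fixes a compatible system of roots of $\pi$. The restriction of $\varphi$ to this complement is the \emph{fibre} $\varphi_\pi\colon G_k\to G$. Let $\sigma\in G$ be the image of a generator of $\hat\zz(1)$, and let $\chi$ be the cyclotomic character. Then
\begin{equation}\label{eq:fibre}
\varphi_\pi(g)\,\sigma\,\varphi_\pi(g)^{-1}=\sigma^{\chi(g)},\qquad
\varphi_{c\pi}(g)=\sigma^{-\kappa_c(g)}\varphi_\pi(g)\quad(c\in k^\times),
\end{equation}
where $\kappa_c$ is a Kummer cocycle of $c$. If $P$ is not a branch point, the fibre is the usual specialization.

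\subsection{Embedding problems}

Let $\tilde G$ be an extension of $G$ with abelian kernel $C$. A homomorphism $\psi\colon G_K\to G$ lifts to $\tilde G$ if and only if its obstruction $\ob(\psi)\in H^2(K,C)$ vanishes. If no proper subgroup of $\tilde G$ maps onto $G$, then any lift of a realization is a realization.

Now let $C$ be central. We use the standard properties of residues; see \cite[\S\S7--9]{GMS}.

\begin{itemize}
\item[(R1)] Each closed point $P$ of $\mathbb{P}^1_k$ has a residue map $\partial_P\colon H^2(k(t),C)\to H^1(k(P),C(-1))$. After a base change $k(u)/k(t)$, the residue at a point $Q$ above $P$ is $e(Q|P)$ times the restriction of the residue at $P$. Moreover, $\partial_P\ob(\varphi)=0$ if the inertia group at $P$ has order prime to $|C|$.
\item[(R2)] A class with trivial residue at all $P\neq\infty$ is constant, that is, it comes from $H^2(k,C)$.
\item[(R3)] A class $\alpha$ with trivial residue at a rational point $P$ has a value $\alpha(P)\in H^2(k,C)$, compatible with base change. If $\alpha=\ob(\varphi)$, then $\alpha(P)=\ob(\varphi_\pi)$ for every uniformizer $\pi$ at $P$.
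\item[(R4)] Let $C=\{1,z\}$, let $P$ be rational, and denote lifts of elements to $\tilde G$ by a tilde. Then $\partial_P\ob(\varphi)$ is the quadratic character $\rho$ of $G_k$ defined by
\[
\widetilde{\varphi_\pi(g)}\;\tilde\sigma\;\widetilde{\varphi_\pi(g)}^{-1}=z^{\rho(g)}\,\tilde\sigma^{\chi(g)}.
\]
\end{itemize}
Here (R4) is the description of the residue as an edge map for $\hat\zz(1)\rtimes G_k$. The character $\rho$ measures the failure of a lift of $\varphi|_{\hat\zz(1)}$ to be $G_k$-equivariant.

For $|C|=2$ we identify quadratic characters with square classes, and write $(a,b)$ for the quaternion symbol in $H^2(K,C)=\Br_2(K)$. If all inertia groups of $\varphi$ outside $t=0,\infty$ have odd order, then (R1) and (R2) give
\begin{equation}\label{eq:ob}
\ob(\varphi)=(a,t)+\beta,\qquad a\in k^\times,\quad \beta\in\Br_2(k).
\end{equation}
The residue is $a$ at both $0$ and $\infty$. Also $\beta=\ob(\varphi_t)$, since the character defined by $t$ is trivial on the complement attached to the uniformizer $t$.

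\section{Regular Galois realizations of groups of type $m.S$}

\subsection{Three point realizations and their rational translates}

Let $|\Out(S)|=2$, and let $\varphi$ be a three point realization of $G=\Aut(S)$ over $k$. Its quadratic subextension is ramified at exactly two of the branch points. After a change of coordinate, we may therefore assume that this subextension is $k(s)$ with $s^2=t$, and that the branch points are $0$, $\infty$ and some $d\in k^\times$. We always use such a coordinate.

The restriction $\varphi'$ of $\varphi$ to $G_{k(s)}$ is a realization of $S$. The fibres $\varphi_t$ and $\varphi_{1/t}$ are the fibres $\varphi'_s$ and $\varphi'_{1/s}$, so they take values in $S$.

\begin{prop}\label{prop:lift}
In this situation, write $m=m_2m_3$ with $m_2\mid 4$ and $m_3\mid 3$. If $m$ is even, assume the following.
\begin{itemize}
\item[i)] The inertia group at $t=d$ has odd order.
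\item[ii)] Some fibre of $\varphi'$ lifts to $m_2.S$.
\item[iii)] If $m_2=4$, so that $S=M_{22}$, the inertia class at $t=0$ is $2B$.
\end{itemize}
Then every group of type $m.S$ is regular over $k$. If the inertia group at $t=d$ has order prime to $m$, then $\varphi'$ itself lifts to $m.S$.
\end{prop}

\begin{proof}
The group $m.S\rtimes C_{2^n}$ is the fibre product over $G$ of
\[
m_3.S\rtimes C_2,\qquad m_2.S\rtimes C_2,\qquad S\rtimes C_{2^n}.
\]
We construct one rational function field over which $\varphi$ lifts to all three.

\emph{Step 1: the kernel of order $3$.} Define $w$ and $v=w^2$ by
\[
s=\frac{w^3+3dw}{3w^2+d},\qquad\text{so that}\qquad
\frac{s-\sqrt d}{s+\sqrt d}=\Bigl(\frac{w-\sqrt d}{w+\sqrt d}\Bigr)^3,\qquad
t=v\Bigl(\frac{v+3d}{3v+d}\Bigr)^2 .
\]
The extensions $k(w)/k(s)$ and $k(v)/k(t)$ have degree $3$. Since $S$ has no proper subgroup of index at most $3$, and $t$ is not a square in $\bar k(v)$, both $\varphi'$ and $\varphi$ remain realizations over them.

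Let $m_3=3$, and let $\alpha$ be the obstruction to lifting $\varphi$ to $3.S\rtimes C_2$. Its restriction $\alpha'\in H^2(k(s),C_3)$ is the obstruction to lifting $\varphi'$ to $3.S$. Since $x$ inverts the kernel, the automorphism $s\mapsto-s$ sends $\alpha'$ to $-\alpha'$. This automorphism fixes the points $0$ and $\infty$. So the residues of $\alpha'$ at these points equal their own negatives, and therefore vanish. For the same reason $\alpha'(0)=0$.

The only remaining residues lie over $s^2=d$, where $k(w)/k(s)$ has ramification index $3$. Thus $\alpha'$ becomes constant over $k(w)$, and its value at $w=0$ is zero. Since $[k(w):k(v)]=2$ is prime to $3$, the class $\alpha$ vanishes over $k(v)$. If the inertia group at $t=d$ has order prime to $3$, then $\alpha'$ has no residues at all, and already vanishes over $k(s)$.

\emph{Step 2: the kernel of order $m_2$.} We claim that there is $a\in k^\times$ such that $\varphi$ lifts to $m_2.S\rtimes C_2$ over every extension of $k(t)$ that splits $(a,t)$.

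We may assume $m_2>1$. By i) and \eqref{eq:ob}, the obstruction to lifting $\varphi$ to $2.S\rtimes C_2$ has the form $(a,t)+\beta$. Over $k(s)$ it becomes the constant $\beta$, which is zero by ii) and (R3). This proves the claim for $m_2=2$.

Let $m_2=4$. By iii), the fibre $\varphi_t$ takes values in $C_S(x)\cong\AGL_3(2)$, which is perfect. The commutator with the involution $\tilde x$ defines a homomorphism from $C_S(x)$ to the kernel, and this must be trivial. By (R4), the residue at $t=0$ vanishes. Hence $\varphi$ has a lift $\psi$ to $2.S\rtimes C_2$ over $k(t)$ itself.

We may multiply $\psi$ by any quadratic character with values in the kernel. First take the character given by the product of the minimal polynomials of those points $P\ne0,\infty$ at which $\psi$ has inertia of even order. After this, all inertia groups outside $0,\infty$ have odd order. Next, ii) provides a fibre $\varphi'_\pi$ with a lift to $4.S$. The image of this lift in $2.S$ differs from the corresponding fibre of $\psi|_{G_{k(s)}}$ by a quadratic character of $G_k$. Multiply $\psi$ by this character, which leaves the inertia groups unchanged.

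Now apply \eqref{eq:ob} to $\psi$ and the central extension $4.S\rtimes C_2\to2.S\rtimes C_2$. The obstruction is $(a',t)+\beta'$, and $\beta'=0$ because a fibre over $k(s)$ lifts. The claim follows, with $a'$ in place of $a$.

Since $(a,t)$ vanishes over $k(s)$, Steps 1 and 2 show that $\varphi'$ lifts to $m.S$ over $k(w)$. So $m.S$ is regular over $k$. They also prove the last assertion of the proposition.

\emph{Step 3: the cyclic quotient.} Over $k(v)$ we have $(a,t)=(a,v)$, and the quadratic subextension is $k(\sqrt v)$. Let $\eta\in H^2(k(v),C_{2^{n-1}})$ be the obstruction to lifting its character to $C_{2^n}$. Both $\eta$ and $(a,v)$ have residues only at $0$ and $\infty$, and both have value zero at $v=1$.

Choose a finite extension $k(\theta)$ of $k$, with $\theta\neq0$, over which both residues at $v=0$ vanish. Let $p(u)$ be the minimal polynomial of $\theta$, scaled so that $p(0)=1$, and put $v=p(u)$. By (R1) and (R2), both classes become constant over $k(u)$. Evaluating at $u=0$ shows that they vanish. Thus $\varphi$ lifts to $m.S\rtimes C_{2^n}$ over $k(u)$.

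It remains to check that $\varphi$ is still a realization over $k(u)$. Let $L/\bar k(v)$ be its $G$-extension, and let $N$ be the Galois closure of $\bar k(u)/\bar k(v)$. Since $p$ is separable, $N$ is unramified over $v=0$. Every nontrivial Galois subextension of $L$ contains $\sqrt v$, and so is ramified there. Hence $L\cap N=\bar k(v)$, as required. Lemma \ref{lem:red} completes the proof.
\end{proof}

For groups without outer automorphisms, the following special cases of the results of \cite{Voe} and \cite{Mestre1} suffice.

\begin{prop}\label{prop:simple}
Let $\varphi$ be a three point realization of $S$ over $k$. Then $2.S$ is regular over $k$ in each of the following cases.
\begin{itemize}
\item[a)] All inertia groups have odd order, and some fibre lifts to $2.S$. In this case $\varphi$ itself lifts.
\item[b)] The inertia groups outside $t=0,\infty$ have odd order, and $\varphi_t$ lifts to $2.S$.
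\item[c)] The fibre at some non-branch point $t_0\in k$ lifts to $2.S$.
\end{itemize}
\end{prop}

\begin{proof}
In case a), the obstruction is constant, hence zero. In case b), it is $(a,t)$ by \eqref{eq:ob}, and vanishes over $k(\sqrt t)$. In case c), take the branch points to be $0,1,\infty$. By (R2) and (R3), the obstruction is
\[
\bigl(a,\,t/t_0\bigr)+\bigl(b,\,(t-1)/(t_0-1)\bigr)
\]
for some $a,b\in k^\times$. It vanishes once we put $t=t_0\xi^2$ and $t-1=(t_0-1)\zeta^2$. This defines a conic with the rational point $\xi=\zeta=1$, so its function field is rational. The base changes used are abelian and $S$ is perfect, so $\varphi$ remains a realization.
\end{proof}

\subsection{Specializations with prescribed behavior}

For $M_{12}$ we need a suitable triple.

\begin{lemma}\label{lem:m12}
The class triple $(2C,4C,11A)$ of $G=\Aut(M_{12})$ is rationally rigid.
\end{lemma}

\begin{proof}
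The three classes are rational in $G$, with centralizers of orders $240$, $48$ and $11$. The only irreducible characters that are nonzero on all three are the two linear characters and the two of degree $45$. For the latter, the product of the three values is $-15$. So the number of triples with product $1$ is
\[
|G|\cdot\frac{190080}{240\cdot48\cdot11}\cdot2\Bigl(1-\frac{15}{45}\Bigr)=2|G|.
\]

Apart from $M_{12}$, the maximal subgroups of $G$ of order divisible by $11$ form two classes of subgroups $\PGL_2(11)$. The involutions of the derived subgroup lie in $2A$ for one class and in $2B$ for the other. Elements of $4C$ square into $2B$, so only the second class contains triples of our type.

In $H=\PGL_2(11)$, the outer involutions, the elements of order $4$ and the elements of order $11$ each form one class. Their centralizers have orders $20$, $12$ and $11$, and only the two linear characters are nonzero on all three classes. So $H$ contains $|H|\cdot 2\cdot1320/(20\cdot12\cdot11)=|H|$ triples, and each of them generates $H$. The $[G:H]$ conjugates of $H$ thus account for $|G|$ triples. The other $|G|$ triples generate $G$, and form a single conjugacy class.
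\end{proof}

From now on we use the realizations of Lemma \ref{lem:m12} and Proposition \ref{prop:known} c)--e). For $M_{12}$, $M_{22}$, $HS$ and $Fi_{22}$ we choose the coordinate so that the inertia group at $t=0$ has order $2$. The inertia group at $t=d$ then has order $11$, $5$, $5$ and $5$, respectively.

\begin{thm}\label{thm:fibres}
For $S=M_{12}$, $HS$, $Fi_{22}$, the realization $\varphi'$ over $\qq$ has a fibre that lifts to $2.S$. For $S=M_{22}$, it has a fibre that lifts to $4.S$. For $S=Co_1$, the realization $\varphi$ has a fibre that lifts to $2.S$.
\end{thm}

\begin{proof}
For $M_{22}$ this is Proposition \ref{prop:known} d). For $Co_1$, take a fibre at the branch point of class $5C$. For $Fi_{22}$, take a fibre at $s=\infty$, where the inertia group of $\varphi'$ has order $21$. By \eqref{eq:fibre}, these fibres normalize the inertia groups, so they lift by Proposition \ref{prop:split} b) and c).

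For $HS$, consider the fibre $\varphi_t$ at the branch point of order $2$, which is the point $f=1$ of Proposition \ref{prop:known} e). The unramified rational point $X=1$ lies above it. Hence the decomposition group lies in a point stabilizer $\Aut(M_{22})$ of the action on $100$ points. The inertia generator is an outer involution of this stabilizer with six fixed points. It is not in the class $2B$ of $\Aut(M_{22})$, whose elements already fix eight points of the suborbit of length $22$. So it is in $2C$. The fibre takes values in $HS$, hence in the centralizer of this involution in $M_{22}$. It lifts by Proposition \ref{prop:split} a).

Finally let $S=M_{12}$. We use the following facts about $2.S\rtimes C_2$, whose central involution we call $z$ (see \cite{Atlas}, and the class table in \cite[\S2]{Rob}).
\begin{itemize}
\item Elements of $2A$ lift to elements of order $4$.
\item Elements of $2B$, and of the unique outer class $2C$ of involutions, lift to involutions.
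\item The class $4C$ lifts to two classes of elements of order $4$.
\end{itemize}
Write the obstruction as $(a,t)+\beta$, as in \eqref{eq:ob}. We must show that $\beta=0$, and we compare the three branch points.

At $t=d$, the fibre takes values in the normalizer $11{:}10$ of the inertia group. This meets $S$ in $11{:}5$, so $d=-11$ modulo squares by \eqref{eq:fibre}. A Sylow $2$-subgroup of $11{:}10$ is generated by a $2C$-element, so the fibre lifts. By (R3),
\[
\beta=(a,-11).
\]

At $t=0$, the fibre $\varphi_t$ takes values in $C_S(x)=\langle y\rangle\times A_5$. Here $y\in2A$, and the involutions of $A_5$ lie in $2B$. So the preimage of $C_S(x)$ is $C_4\times A_5$. Let $e$ be the quadratic character obtained by projecting $\varphi_t$ to $\langle y\rangle$. Then $\beta=(e,e)=(e,-1)$. Both $x$ and $xy$ lift to involutions while $\tilde y^2=z$, so $[\tilde x,\tilde y]=z$. Also $\tilde x$ centralizes the perfect factor $A_5$. By (R4), $a=e$, and therefore
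\[
\beta=(a,-1).
\]

At $t=\infty$, the lift $\tilde\sigma$ has order $4$ and is not conjugate to $z\tilde\sigma$. By (R4), the residue $a$ is trivial on all $g$ with $\chi(g)\equiv1\pmod 4$. So $a=\pm1$ modulo squares.

The two displayed formulas give $(a,11)=0$. Since $(-1,11)\neq0$, we conclude that $a=1$ and $\beta=0$.
\end{proof}

\begin{prop}\label{prop:exc}
For each $S\in\{J_2,Suz,Ru,B\}$ there is a class $\beta_S\in\Br_2(\qq)$ such that all groups of type $m.S$ are regular over every number field that splits $\beta_S$. For $S\ne B$, the class $\beta_S$ is split by $\qq(i)$.
\end{prop}

\begin{proof}
Let $S=J_2$ or $Suz$. The inertia group at $t=d$ has order $3$. So by \eqref{eq:ob}, the obstruction to lifting $\varphi'$ to $2.S$ is a constant $\beta_S$. Over a field splitting $\beta_S$ every fibre lifts, and Proposition \ref{prop:lift} applies.

Place the class $14A$, respectively $28A$, at $t=\infty$. Its elements $\sigma$ are self-centralizing in $\Aut(S)$. Let $p\neq2,7$ be a prime. The cyclotomic character modulo $28$ is unramified at $p$. So by \eqref{eq:fibre}, the fibre $\varphi'_{1/s}$ maps the inertia group $I_p\le G_\qq$ into $C_S(\sigma)=\langle\sigma^2\rangle$. This is the inertia group of $\varphi'$ at $s=\infty$. Every character of $I_p$ of order prime to $p$ is the restriction of a Kummer cocycle of a power of $p$. Hence, by \eqref{eq:fibre}, the fibre $\varphi'_{p^j/s}$ is unramified at $p$ for a suitable $j$. Unramified local homomorphisms always lift, so $\beta_S$ is trivial at $p$. None of the remaining places $2$, $7$, $\infty$ splits in $\qq(i)$. Thus $\qq(i)$ splits $\beta_S$.

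Let $S=Ru$, with $2B$ at $t=0$ and $4A$ at $t=\infty$. The fibre $\varphi_t$ takes values in $C_S(\sigma)=\langle\sigma\rangle\times\langle y\rangle\times Sz(8)$, where $y$ is an involution. By \eqref{eq:fibre}, we may rescale $t$ so that the first component is trivial. Put $\beta_S=\ob(\varphi_t)$. By Proposition \ref{prop:split} d), this is the obstruction to lifting the second component, a quadratic character $e$. So $\beta_S$ is $0$ or $(e,-1)$, and is split by $\qq(i)$. Now apply Proposition \ref{prop:simple} b) and Lemma \ref{lem:red}.

For $S=B$, let $\beta_S$ be the obstruction of the fibre at any rational non-branch point of a three point realization. Apply Proposition \ref{prop:simple} c) and Lemma \ref{lem:red}.
\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $|\Out(S)|=2$. If $m$ is odd, Proposition \ref{prop:lift} applies to any three point realization of $\Aut(S)$, and one exists by Proposition \ref{prop:known} b). If $m$ is even and $S\ne J_2,Suz$, then $S$ is one of $M_{12}$, $M_{22}$, $HS$, $Fi_{22}$. Conditions i) and iii) of Proposition \ref{prop:lift} hold for the chosen realizations, and ii) holds by Theorem \ref{thm:fibres}.

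Let $\Out(S)=1$. By Lemma \ref{lem:red}, it suffices to realize $m.S$. For $m=1$ use Proposition \ref{prop:known} a). The only other case to be covered is $2.Co_1$, which follows from Theorem \ref{thm:fibres} and Proposition \ref{prop:simple} a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quad}]
The four classes $\beta_S$ of Proposition \ref{prop:exc} ramify at finitely many primes. They are split by every imaginary quadratic field in which none of these primes splits, and there are infinitely many such fields. Both assertions now follow from Theorem \ref{thm:main} and Proposition \ref{prop:exc}.
\end{proof}

A noncyclic group needs at least three branch points. The construction attains this bound in the following cases.

\begin{cor}\label{cor:three}
Each of $12.M_{22}$, $2.M_{12}$, $2.HS$, $6.Fi_{22}$ and $2.Co_1$ is the Galois group of a $\qq$-regular extension of $\qq(t)$ with exactly three branch points.
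\end{cor}

\begin{proof}
In the first four cases, $\varphi'$ is branched only at $s=\pm\sqrt d$ and $s=\infty$, and it lifts by the last assertion of Proposition \ref{prop:lift}. For $Co_1$, the realization $\varphi$ lifts, and we place one branch point at $\infty$.

Let $C$ be the centre of the covering group. At any additional branch point $P$ of the lift, the restriction to inertia is an element of $H^0(\qq(P),C(-1))$. The residue map from $H^1(\qq(s),C)$ to $\bigoplus_{P\neq\infty}H^0(\qq(P),C(-1))$ is surjective \cite[\S9]{GMS}. So multiplying the lift by a suitable character with values in $C$ removes all additional branch points.
\end{proof}

\begin{remark}\label{rem:open}
I do not know whether $2.J_2$, $2.Suz$, $2.Ru$ and $2.B$ are regular over $\qq$.

For $J_2$ and $Suz$, the triples used above cannot give this. In a fibre at $s=\infty$, complex conjugation inverts an element of order $7$. It therefore lies in the class $2B$, whose elements lift to order $4$. So the constant $\beta_S$ is nontrivial over $\mathbb{R}$, and survives every rational base change.

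For $B$, I have not determined $\beta_S$, and have used only the existence of a three point realization. The original construction for $B$ in \cite{Hunt} contains an error (see the first footnote of \cite{M23}), which is why the second edition of \cite{MM} is cited.
\end{remark}

\end{document}
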